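\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CP}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Cohomology of spaces of branched polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the space of planar branched polymers made of $n$ equal discs has the cohomology of the configuration space if and only if $n\leq 7$, and we compute its cohomology groups for $n=8$.
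This disproves a conjecture of M\'esz\'aros and Postnikov.
For an arbitrary hyperplane arrangement, the Orlik-Solomon algebra is always a direct summand of the cohomology of the polymer space.
By counting real polymers, we find arrangements for which this summand is proper for every choice of the radii.
\end{abstract}

\maketitle

\section{Introduction}

A planar branched polymer is a collection of $n$ labelled discs with disjoint interiors and connected union, considered up to translation.
Brydges and Imbrie \cite{BI03} discovered that the space of polymers made of equal discs has volume $(n-1)!\,(2\pi)^{n-1}$.
Kenyon and Winkler \cite{KW09} gave an elementary proof, based on the invariance of the volume under changes of the radii.

M\'esz\'aros and Postnikov \cite{MP13} attached a space of connected polymers to any central complex hyperplane arrangement with a choice of radii, the case of discs corresponding to the braid arrangement.
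Up to a power of $2\pi$, its volume is the top Betti number of the complement of the arrangement.
The dimensional reduction formulas of \cite{BI03} were later extended to this setting by Helmuth \cite{Hel16}.

These results suggest that the polymer space is a compact model of the complement.
Indeed, it has the same dimension as the top cohomology of the complement, which is described by the algebra of Orlik and Solomon \cite{OS80}.
M\'esz\'aros and Postnikov proved that the space of all polymers, connected or not, has the Orlik-Solomon algebra as its cohomology ring, and they conjectured the same for connected polymers.
Since the topology changes with the radii, one can ask this for all radii, for suitably chosen radii, or for the original model of equal discs.
We answer the three questions.

Our main result (Theorem \ref{thm:main}) concerns equal discs.
For $n\leq 7$ the polymer space is homotopy equivalent to the configuration space of $n$ points in the plane, and for every $n\geq 8$ it has strictly more rational cohomology.
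For $n=8$ its Poincar\'e polynomial is
\[
(1+t)(1+2t)\cdots(1+7t)+5760\,t^5(1+t).
\]
In degrees at most two the conjecture holds for all $n$.

For general arrangements half of the conjecture survives: the Orlik-Solomon algebra is a subring and a direct summand of the cohomology, for all radii (Theorem \ref{thm:summand}).
The other half cannot be saved by choosing the radii.
For instance, it fails for all radii if the arrangement comes from a graph with an induced cycle of length at least five (Theorem \ref{thm:real}).

Our technique is to present the polymer space as the minimum locus of a non-smooth function on the complement.
The critical points of this function are tensegrity frameworks in equilibrium, in the sense of \cite{Con82}.
The closest precedent is the Morse theory for hard spheres of Baryshnikov, Bubenik, and Kahle \cite{BBK14}, where critical points are detected by balanced stress graphs.
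Here the connectivity requirement adds edges under tension to the edges under compression.

The notations are fixed in Section \ref{sec:def}.
In Section \ref{sec:summand} we construct cycles supported on the polymer space.
Section \ref{sec:real} compares the complex polymers with the real ones.
In Section \ref{sec:pair} we reduce the comparison between the polymer space and the complement to a local problem.
Finally, in Section \ref{sec:conf} we study that problem for equal discs and prove the main theorem.

\section{Definitions and notations}\label{sec:def}

Let $E=\{1,\dots,N\}$ and let $\AAA=\{\ker\alpha_e\}_{e\in E}$ be a collection of distinct linear hyperplanes in $\CC^r$ with intersection $\{0\}$.
We denote its complement by $M$.
The forms $\alpha_e$ define a matroid of rank $r$ on $E$, and the words basis, circuit, and flat refer to it.
A subset is \emph{spanning} if it contains a basis.

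A \emph{broken circuit} is a circuit with its least element removed, and an \emph{nbc set} is a set containing no broken circuit.
For a basis $B$ and $e\notin B$, let $b(e)$ be the least element $b\in B$ such that $\alpha_b$ occurs in the expansion of $\alpha_e$.
For $e\in B$ we set $b(e)=e$.
We use the following facts, see \cite{Bjo92}:
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} a basis $B$ is nbc if and only if $b(e)\leq e$ for all $e\in E$,
\item\label{M2} every nbc set is contained in an nbc basis,
\item\label{M3} the complex of independent sets of a matroid of rank $k$ has reduced homology only in degree $k-1$.
\end{enumerate}

Let $\omega_e\in H^1(M;\ZZ)$ be the class of $\frac{1}{2\pi i}\,d\alpha_e/\alpha_e$.
For $S\subseteq E$ we write $\omega_S$ for the product of the classes $\omega_e$, $e\in S$, in increasing order.
Coefficients are integers unless otherwise stated.

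\begin{theorem}[{\cite{OS80}, \cite[Chapters 3 and 5]{OT92}}]\label{thm:OS}
The classes $\omega_I$, with $I$ an nbc set, form a basis of $H^*(M)$.
If $S=\{s_0<\dots<s_k\}$ is dependent, then
\[
\omega_S=0\qquad\text{and}\qquad\sum_{j=0}^k(-1)^j\omega_{S\setminus s_j}=0.
\]
\end{theorem}

The ring $H^*(M)$ is the \emph{Orlik-Solomon algebra} of $\AAA$.

\begin{definition}[\cite{MP13}]
Let $R=(R_e)_{e\in E}$ be positive numbers, called \emph{radii}.
The space of \emph{connected branched polymers} is
\[
\CP_R=\bigl\{x\in\CC^r \bigm| |\alpha_e(x)|\geq R_e\text{ for all }e,\text{ with equality on a spanning set}\bigr\}.
\]
\end{definition}

The set $\CP_R$ is a compact semialgebraic subset of $M$.
The conjecture asserts that
\begin{equation}\label{eq:conj}
H^*(\CP_R)\simeq H^*(M).
\end{equation}
When we say that \eqref{eq:conj} fails, we mean that the two sides are not even isomorphic as graded groups.

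We write $\CP_n$ for the polymer space of the braid arrangement in $\CC^n/\CC(1,\dots,1)$, with forms $x_i-x_j$ and all radii equal to $1$.
It parametrizes the polymers of $n$ discs of diameter $1$.
The complement $M_n$ is the configuration space of $n$ labelled points in the plane, up to translation.

\begin{example}\label{ex:three}
Up to rotation, a polymer of three equal discs is determined by a disc touching the other two and by an angle in $[\pi/3,5\pi/3]$.
The three intervals are glued at the two equilateral triangles.
Hence $\CP_3$ is the product of a circle and a theta graph, and it has the same Betti numbers $1,3,2$ as $M_3$.
\end{example}

Set $h_e=\alpha_e/R_e$ and define, for $x\in M$,
\[
m(x)=\min_{e\in E}|h_e(x)|,\qquad
\ell(x)=\min_{B\text{ basis}}\,\max_{e\in B}|h_e(x)|,\qquad
\rho(x)=\frac{\ell(x)}{m(x)}.
\]
Thus $\ell(x)$ is the least $t$ such that $\{e \mid |h_e(x)|\leq t\}$ is spanning.
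The function $\rho$ descends to a continuous semialgebraic function $\rho\colon X\to[1,\infty)$ on $X=M/\CC^*$.
It is proper, because $\ell(x)$ is bounded below by a positive multiple of $\|x\|$.

Let $Y=\rho^{-1}(1)\subseteq X$.
We have $\rho(x)=1$ if and only if $x/m(x)\in\CP_R$.
Therefore $x\mapsto(\alpha_1(x),[x])$ is a homeomorphism of pairs
\begin{equation}\label{eq:product}
(M,\ \RR_{>0}\cdot\CP_R)\simeq\CC^*\times(X,Y),
\end{equation}
and $\RR_{>0}\cdot\CP_R\simeq\RR_{>0}\times\CP_R$.

We will use two standard consequences of semialgebraic triviality and triangulation \cite[Chapter 9]{BCR98}:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} There are values $1=c_0<c_1<\dots<c_p<c_{p+1}=\infty$ such that, for $c_j<c<c_{j+1}$, the inclusions
\[
\{\rho\leq c_j\}\subseteq\{\rho<c\}\subseteq\{\rho\leq c\}\subseteq\{\rho<c_{j+1}\}
\]
are homotopy equivalences. Any given value can be added to the list.
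\item\label{S2} If $U$ is semialgebraic and $D'\subseteq D$ are sufficiently small balls centered at a given point, then $U\cap D'\subseteq U\cap D$ is a homotopy equivalence.
\end{enumerate}

\section{Cycles supported on polymers}\label{sec:summand}

We start from rapidly decreasing radii.
This degeneration is the one that relates the volume to broken circuits in \cite{MP13}.

\begin{lemma}\label{lem:tori}
Let $R_e=\varepsilon^e$, with $\varepsilon>0$ sufficiently small.
Then $\CP_R$ is the disjoint union, over the nbc bases $B$, of the tori
\[
T_B=\{x \mid |\alpha_b(x)|=\varepsilon^b\text{ for all }b\in B\},
\]
and on $T_B$ we have $|\alpha_e|>R_e$ for all $e\notin B$.
The classes $[T_B]$ generate $H_*(M)$ as a module over $H^*(M)$ under the cap product.
\end{lemma}

\begin{proof}
Let $B$ be any basis.
On $T_B$ we have
\begin{equation}\label{eq:leading}
\alpha_e=\kappa_e\,\alpha_{b(e)}\,(1+O(\varepsilon))
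\end{equation}
for some constants $\kappa_e\neq 0$.
For $e\notin B$, it follows that $|\alpha_e|>\varepsilon^e$ on the whole torus if $b(e)<e$, and $|\alpha_e|<\varepsilon^e$ on the whole torus if $b(e)>e$.
Together with \ref{M1}, this gives the first statement.

For each nbc set $I$ choose, by \ref{M2}, an nbc basis $B\supseteq I$, and set $t_I=\omega_{B\setminus I}\frown[T_B]$.
By eq.\ \eqref{eq:leading}, the classes $\omega_e$ and $\omega_{b(e)}$ agree on $T_B$.
So, for an nbc set $J$ with $|J|=|I|$, the pairing $\langle\omega_J,t_I\rangle$ vanishes unless $e\mapsto b(e)$ is a bijection from $J$ to $I$.
In that case $\sum_{e\in J}e\geq\sum_{e\in I}e$, with equality only for $J=I$.
Moreover $\langle\omega_I,t_I\rangle=\pm1$.
The pairing matrix is triangular with invertible diagonal, hence the classes $t_I$ are a basis of $H_*(M)$ by Theorem \ref{thm:OS}.
\end{proof}

\begin{example}
For the arrangement of Example \ref{ex:three}, the radii $\varepsilon,\varepsilon^2,\varepsilon^3$ give two disjoint tori.
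In particular \eqref{eq:conj} cannot hold for all radii.
\end{example}

Now we transport the classes $[T_B]$ to arbitrary radii.
For $S\subseteq E$ let $\sigma_S$ be the cone of the vectors in $\RR_{\geq0}^E$ that vanish on $S$, and let $\Sigma$ be the union of the cones $\sigma_S$ with $S$ spanning.
Consider the map
\[
L_R\colon M\to\RR^E,\qquad L_R(x)=\bigl(\log(|\alpha_e(x)|/R_e)\bigr)_{e\in E}.
\]
By definition $\CP_R=L_R^{-1}(\Sigma)$.
The maximal cones of $\Sigma$ are indexed by the bases and have codimension $r$.
We coorient $\sigma_B$ by the coordinates in $B$, taken in increasing order.

\begin{lemma}\label{lem:cycle}
For every linear map $\varphi\colon H^r(M)\to\ZZ$, the Borel-Moore chain $\sum_B\varphi(\omega_B)\,\sigma_B$ is a cycle.
\end{lemma}

\begin{proof}
The cones of codimension one in $\Sigma$ are the $\sigma_S$ with $S=\{s_0<\dots<s_r\}$ spanning.
Such a cone is a face of $\sigma_{S\setminus s_j}$ whenever $S\setminus s_j$ is a basis, with incidence number $(-1)^j$ up to a sign independent of $j$.
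If $S\setminus s_j$ is not a basis, then $\omega_{S\setminus s_j}=0$.
Hence the coefficient of $\sigma_S$ in the boundary is $\pm\varphi\bigl(\sum_j(-1)^j\omega_{S\setminus s_j}\bigr)$, which vanishes by Theorem \ref{thm:OS}.
\end{proof}

\begin{theorem}\label{thm:summand}
For all radii $R$, the map $H_*(\CP_R)\to H_*(M)$ is surjective.
The restriction $H^*(M)\to H^*(\CP_R)$ identifies the Orlik-Solomon algebra with a subring that is a direct summand as a graded group.
\end{theorem}

\begin{proof}
The cycle of Lemma \ref{lem:cycle} is Poincar\'e dual to a class $u_\varphi\in H^r(\RR^E,\RR^E\setminus\Sigma)$.
Since $M$ is an oriented manifold of dimension $2r$, we obtain
\[
L_R^*(u_\varphi)\in H^r(M,M\setminus\CP_R)\simeq H_r(\CP_R).
\]
Let $z_\varphi$ be the image of this class in $H^r_c(M)\simeq H_r(M)$.

The class $z_\varphi$ does not depend on $R$.
Indeed, when $R$ moves along a segment, the sets $\CP_R$ stay in a compact set $K\subset M$.
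The maps $L_R$ then form a homotopy of maps of pairs $(M,M\setminus K)\to(\RR^E,\RR^E\setminus\Sigma)$.

We compute $z_\varphi$ with the radii of Lemma \ref{lem:tori}.
The map $L_R$ sends $T_B$ to the relative interior of $\sigma_B$.
It is transverse to this cone, because the forms $\alpha_b$, $b\in B$, are coordinates.
Therefore
\[
z_\varphi=\sum_{B\text{ nbc}}\pm\,\varphi(\omega_B)\,[T_B].
\]
By Theorem \ref{thm:OS}, the values of $\varphi$ on the nbc bases can be prescribed freely.
So, for any $R$, the image of $H_*(\CP_R)$ contains all the classes $[T_B]$.
This image is stable under cap product with $H^*(M)$, and by Lemma \ref{lem:tori} it is the whole of $H_*(M)$.

The surjection splits because $H_*(M)$ is free.
The second statement follows from the universal coefficient theorem.
\end{proof}

By eq.\ \eqref{eq:product} and the K\"unneth formula we deduce the following.

\begin{corollary}\label{cor:injective}
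The restriction $H^*(X)\to H^*(Y)$ is injective, with integer and with rational coefficients.
If it is not surjective over $\QQ$, then $\dim H^*(\CP_R;\QQ)>\dim H^*(M;\QQ)$.
\end{corollary}

\section{Real arrangements}\label{sec:real}

In this section the forms $\alpha_e$ have real coefficients.
To each chamber $C$ of the arrangement in $\RR^r$ we attach the polyhedron
\[
P_C=\{x\in C \mid |\alpha_e(x)|\geq R_e\text{ for all }e\in E\}.
\]
It is non-empty and contains no line, so it has at least one vertex.

\begin{lemma}\label{lem:smith}
We have
\[
\dim H^*(\CP_R;\mathbb{F}_2)-\dim H^*(M;\mathbb{F}_2)\ \geq\ \sum_C\bigl(\#\{\text{vertices of }P_C\}-1\bigr).
\]
\end{lemma}

\begin{proof}
Complex conjugation acts on $\CP_R$, and its fixed points are exactly the vertices of the polyhedra $P_C$.
By the Smith inequality \cite[Chapter III]{Bre72}, the total mod $2$ Betti number of the fixed set is at most that of $\CP_R$.
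On the other hand $H^*(M)$ is free, of rank equal to the number of chambers \cite{Zas75,OS80}.
\end{proof}

\begin{theorem}\label{thm:real}
Let $\AAA$ be a real arrangement having a flat $Z$ that is a circuit with at least five elements.
Then \eqref{eq:conj} fails for every choice of the radii.
\end{theorem}

\begin{proof}
After rescaling the forms, and the radii accordingly, we can assume that $\sum_{e\in Z}\alpha_e=0$.
Let $I\subset Z$ consist of two elements with the smallest radii and let $J=Z\setminus I$.
Since $|J|\geq3$, the number $\delta=\sum_{e\in J}R_e-\sum_{e\in I}R_e$ is positive.

Because $Z$ is a flat, there is $v\in\RR^r$ such that $\alpha_e(v)=0$ exactly for $e\in Z$.
Let $C$ be the chamber on which $\alpha_e$ is positive for $e\in I$, negative for $e\in J$, and has the sign of $\alpha_e(v)$ for $e\notin Z$.
The functions $y_e=|\alpha_e|-R_e$, for $e\in Z$, define an affine map from $P_C$ to
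\[
Q=\Bigl\{y\in\RR_{\geq0}^Z \Bigm| \sum_{e\in I}y_e-\sum_{e\in J}y_e=\delta\Bigr\}.
\]
This map is surjective: the only relation among the forms in $Z$ is their sum, and the inequalities outside $Z$ are achieved by adding a large multiple of $v$.

If $P_C$ had a single vertex, it would be a translated cone, and so would be its image $Q$.
But $Q$ has two vertices, one on each coordinate axis indexed by $I$.
Hence $P_C$ has at least two vertices and Lemma \ref{lem:smith} applies.
\end{proof}

\begin{example}
The edges of an induced cycle of a graph form a flat and a circuit of the graphic matroid.
So the arrangement of a pentagon, which consists of five hyperplanes in $\CC^4$, satisfies \eqref{eq:conj} for no choice of the radii.
\end{example}

\section{The cohomology of the pair}\label{sec:pair}

We go back to complex arrangements and study the pair $(X,Y)$ through the function $\rho$.
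Fix $x\in X$ with $c=\rho(x)>1$, and let $F$ be the flat spanned by the elements $e$ such that $|h_e(x)|<\ell(x)$.
Note that $\rk F<r$.

\begin{definition}
An element $s\in E$ is a \emph{strut} at $x$ if $|h_s(x)|=m(x)$.
An element $e\in E\setminus F$ is a \emph{cable} at $x$ if $|h_e(x)|=\ell(x)$.
A set $S$ of cables is \emph{connecting} if $S\cup F$ is spanning, and its \emph{nullity} is
\[
\nu(S)=|S|-\rk(S\cup F)+\rk(F).
\]
\end{definition}

The set of all cables is connecting.
For a cable $e$ and a strut $s$ consider the smooth function $f_{e,s}=\log|h_e|-\log|h_s|$ on $X$.
Strict inequalities between the numbers $|h_e(x)|$ persist near $x$, so in a neighborhood of $x$ we have
\begin{equation}\label{eq:minmax}
\log\rho=\min_{S\text{ connecting}}\ \max_{e\in S,\ s\text{ strut}}f_{e,s}.
\end{equation}
For the same reason, the cables and the struts at a nearby point are cables and struts at $x$.

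\begin{definition}
A set $S$ of cables is \emph{loose} if there is a tangent vector $v$ at $x$ such that $df_{e,s}(v)<0$ for all $e\in S$ and all struts $s$.
The point $x$ is \emph{critical} if the set of all cables is not loose.
\end{definition}

\begin{lemma}\label{lem:flow}
If there are no critical points, then $\CP_R\hookrightarrow M$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Near any point of $X\setminus Y$ there is a vector field $\xi$ such that, at each point, $df_{e,s}(\xi)<0$ for all cables $e$ and struts $s$ at that point.
The condition is convex, so a partition of unity gives such a field on the whole of $X\setminus Y$.
By eq.\ \eqref{eq:minmax}, the function $\log\rho$ decreases along $\xi$, at a rate that is bounded away from zero on compact sets.
Since $\rho$ is proper, the flow gives a deformation retraction of $X$ onto $\{\rho\leq1+\varepsilon\}$ for any $\varepsilon>0$.
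We conclude by \ref{S1} and eq.\ \eqref{eq:product}.
\end{proof}

In order to deal with critical points, take a sufficiently small ball $D$ centered at $x$ in an affine chart of $X$, and set
\[
N_x=D\cap\{\rho<c\},\qquad
U_S=\{y\in D \mid f_{e,s}(y)<\log c\text{ for all }e\in S\text{ and all struts }s\}.
\]
By eq.\ \eqref{eq:minmax}, the open sets $U_S$ with $S$ connecting have union $N_x$.
They are semialgebraic and satisfy $U_S\cap U_{S'}=U_{S\cup S'}$.

\begin{lemma}\label{lem:contractible}
If $S$ is loose, then $U_S$ is contractible.
\end{lemma}

\begin{proof}
Choose local coordinates $(t,w)$ centered at $x$ such that all the functions $f_{e,s}$ with $e\in S$ are strictly decreasing in $t$.
Take a box $W=\{|t|<2a,\ \|w\|<a'\}\subset D$, with $a'$ so small that the slice $t=a$ is contained in $U_S$.
By increasing $t$ we retract $U_S\cap W$ onto $W\cap\{t\geq a\}$, which is contractible.
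For a ball $D'\subset W$ centered at $x$, the inclusion $U_S\cap D'\subseteq U_S$ is a homotopy equivalence by \ref{S2}, and it factors through $U_S\cap W$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $k\geq1$ and suppose that all connecting sets of nullity less than $k$ are loose.
Then $\widetilde H^i(N_x)=0$ for $i\leq k-2$.
In particular, $N_x$ is acyclic if $x$ is not critical.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the poset of connecting sets, ordered by inclusion.
Its order complex $\Delta$ is contractible, because $\mathcal S$ has a maximum.
By the projection lemma (see \cite{ZZ93}), $N_x$ is homotopy equivalent to the homotopy colimit $\mathcal N$ of the diagram $S\mapsto U_S$.

We build $\mathcal N$ and $\Delta$ by adding the elements of $\mathcal S$ in order of increasing nullity.
Let $\Delta_S$ be the order complex of $\mathcal S_{<S}$.
Adding $S$ attaches $U_S\times\operatorname{Cone}(\Delta_S)$ along $U_S\times\Delta_S$ in the first case, and $\operatorname{Cone}(\Delta_S)$ along $\Delta_S$ in the second one.

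Consider the matroid on $S$ obtained by contracting $F$.
Taking complements in $S$ identifies $\mathcal S_{<S}$ with the collection of non-empty independent sets of its dual, which has rank $\nu(S)$.
By \ref{M3}, both attachments have relative homology only in degrees at least $\nu(S)$.

Let $\mathcal N'\subseteq\mathcal N$ and $\Delta'\subseteq\Delta$ be the parts built from the sets of nullity less than $k$.
We have shown that $H_i(\mathcal N,\mathcal N')$ and $H_i(\Delta,\Delta')$ vanish for $i<k$.
By Lemma \ref{lem:contractible}, the projection $\mathcal N'\to\Delta'$ is a homotopy equivalence.
Hence $\widetilde H_i(\mathcal N)\simeq\widetilde H_i(\Delta)=0$ for $i\leq k-2$, and the same holds in cohomology.
\end{proof}

The passage from local to global is the usual one in the Morse theory of sheaves \cite[Chapter V]{KS90}.

\begin{lemma}\label{lem:global}
The following statements hold.
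\begin{enumerate}
\item\label{item:vanish} If $\widetilde H^i(N_x)=0$ for all $x\in X\setminus Y$ and all $i\leq k-2$, then $H^i(X,Y)=0$ for $i\leq k-1$.
\item\label{item:finite} If the critical points are finitely many and lie on a single level of $\rho$, then
\[
H^i(X,Y)\simeq\bigoplus_{x\text{ critical}}\widetilde H^{i-1}(N_x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $c>1$ let $\mathcal F_c$ be the restriction to $\rho^{-1}(c)$ of the complex of sheaves $R\Gamma_{\{\rho\geq c\}}\ZZ_X$.
Its stalk at $x$ has cohomology $H^i(D,N_x)\simeq\widetilde H^{i-1}(N_x)$.
Since $\rho$ is proper,
\[
H^i(\rho^{-1}(c);\mathcal F_c)=\varinjlim_{\varepsilon\to0}H^i(\{\rho<c+\varepsilon\},\{\rho<c\}).
\]
For $c=c_j$ as in \ref{S1}, the right-hand side is $H^i(\{\rho<c_{j+1}\},\{\rho<c_j\})$.
The sets $\{\rho<c_j\}$, for $j\geq1$, form a finite filtration of $X$, and the inclusion of $Y$ in the first of them is a homotopy equivalence.

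Under the first assumption, every step of the filtration has zero relative cohomology in degrees at most $k-1$.
Under the second one, we add the critical value to the list.
By Lemma \ref{lem:local}, the complex $\mathcal F_c$ is supported on the critical points, so only one step contributes and it gives the stated direct sum.
\end{proof}

\section{Configuration spaces}\label{sec:conf}

We now consider $n$ equal discs.
Let $x=(x_1,\dots,x_n)$ be a configuration with $\rho(x)>1$, scaled so that the least distance between two points is $1$, and write $\ell=\ell(x)>1$.

The \emph{clusters} of $x$ are the connected components of the graph that joins two points when their distance is less than $\ell$.
The struts are the pairs at distance $1$, and the cables are the pairs at distance $\ell$ that lie in different clusters.
The nullity of a set of cables is the first Betti number of the multigraph that it defines on the set of clusters.
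We draw struts and cables as segments.

\begin{lemma}\label{lem:plane}
A strut and a cable with a common endpoint form an angle greater than $\pi/3$.
No point $x_i$ lies in the interior of a strut or of a cable, and no two of these segments cross.
\end{lemma}

\begin{proof}
Let $va$ be a cable and $vw$ be a strut.
The points $w$ and $a$ are in different clusters, so $|w-a|\geq\ell$.
By the law of cosines, the angle at $v$ has cosine at most $1/(2\ell)<1/2$.

A point inside a strut would be at distance less than $1$ from its endpoints.
A point inside a cable would be in the cluster of both endpoints.

Suppose that the segments $ab$ and $cd$ cross.
Then both $|a-c|+|b-d|$ and $|a-d|+|b-c|$ are less than $|a-b|+|c-d|$.
This is impossible for two struts.
If $ab$ is a cable and $cd$ is a strut, we can assume that $a$ is not in the cluster of $c$, and then $|a-c|+|b-d|\geq\ell+1$.
If both are cables, one of the pairs $ac$, $bd$ and one of the pairs $ad$, $bc$ lie in a cluster.
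In each of the four cases, one of the two cables has its endpoints in the same cluster.
\end{proof}

\begin{definition}
A \emph{stressed graph} at $x$ is a connected graph $G$, with at least one edge, whose edges are struts and cables and carry positive weights $\lambda_{vw}$ such that, at every vertex $v$,
\begin{equation}\label{eq:equilibrium}
\sum_{vw\text{ cable of }G}\lambda_{vw}(w-v)=\sum_{vw\text{ strut of }G}\lambda_{vw}(w-v).
\end{equation}
The \emph{corners} of $G$ are the vertices of its convex hull $\conv(G)$.
\end{definition}

\begin{lemma}\label{lem:stress}
If a set $S$ of cables is not loose, there is a stressed graph whose cables belong to $S$.
\end{lemma}

\begin{proof}
By Gordan's theorem of the alternative, a non-trivial combination with non-negative coefficients of the differentials $df_{e,s}$, $e\in S$, vanishes at $x$.
The gradient of $\log|v-w|$ with respect to $v$ is $(v-w)/|v-w|^2$.
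So the struts and cables that occur in the combination carry positive weights satisfying eq.\ \eqref{eq:equilibrium}.
We take a connected component of the graph that they form.
\end{proof}

\begin{lemma}\label{lem:corners}
At each corner of a stressed graph there is a cable lying between two struts, or a strut lying between two cables.
A stressed graph has at least seven corners.
\end{lemma}

\begin{proof}
The edges at a corner lie in a sector of angle less than $\pi$, where a non-empty positive combination cannot vanish.
Hence both sides of eq.\ \eqref{eq:equilibrium} are non-zero, and the interval of directions spanned by the cables meets the one spanned by the struts.
An endpoint of one interval then belongs to the other.
By Lemma \ref{lem:plane} it is at distance more than $\pi/3$ from both endpoints of the latter.
This gives the three edges, and shows that $\conv(G)$ is a polygon with all exterior angles less than $\pi/3$.
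\end{proof}

We call \emph{wheel} a configuration of eight points formed by the vertices and the center of a regular heptagon.
For a wheel $\ell=1/(2\sin(\pi/7))>1$, the struts are the seven sides, and the cables are the seven spokes.

\begin{lemma}\label{lem:wheel}
A stressed graph has at least eight vertices.
If it has exactly eight, they form a wheel, and its cables are all the seven spokes.
\end{lemma}

\begin{proof}
Suppose that $G$ has at most eight vertices.
By Lemma \ref{lem:corners} at most one of them is not a corner, and we call it $o$ if it exists.
A \emph{chord} is an edge of $G$ between non-consecutive corners.

We claim that there are no chords.
Otherwise, removing a chord divides $\conv(G)$ into two parts, and one of them does not contain $o$.
Among all chords and all such parts, choose a part $\Omega$ with the fewest corners, and let $v$ be a corner in $\Omega$.
Since edges do not cross, all the neighbors of $v$ are corners in the closure of $\Omega$.
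There are at least three of them, so a chord starts at $v$.
It cuts off a part contained in $\Omega$ with fewer corners, a contradiction.

Every corner has degree at least three, so $o$ exists and every corner is joined to $o$ and to the two adjacent corners.
By Lemma \ref{lem:corners}, at each corner the two sides are of one type and the spoke is of the other.
Thus all the sides are of one type and all the spokes are of the other.
The spokes cannot be struts, since then $G$ would lie in a single cluster.
So the sides have length $1$ and the spokes have length $\ell$, and the vertices form a wheel.
\end{proof}

\begin{lemma}\label{lem:sphere}
If $n=8$ and $x$ is a wheel, then $N_x$ is homotopy equivalent to $S^5$.
\end{lemma}

\begin{proof}
There are two clusters, so the connecting sets are the non-empty sets of spokes.
By Lemmas \ref{lem:stress} and \ref{lem:wheel} every proper subset $S$ of spokes is loose, and $U_S$ is contractible by Lemma \ref{lem:contractible}.

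Let $S$ be the set of all spokes and suppose that $y\in U_S$.
Scale $y$ so that its shortest side has length $1$; then all its spokes are shorter than $\ell=1/(2\sin(\pi/7))$.
Some two consecutive spokes, of lengths $p$ and $q$, form an angle $\theta\leq2\pi/7$.
Near $x$, the function $p^2+q^2-2pq\cos\theta$ is strictly increasing in each variable.
So the side between these spokes is shorter than $1$, a contradiction.
Hence $U_S=\emptyset$.

The seven sets $U_{\{e\}}$ form a good cover of $N_x$, whose nerve is the boundary of a $6$-simplex.
\end{proof}

For large $n$ we do not classify the stressed graphs, but we can bound their nullity.

\begin{lemma}\label{lem:nullity}
For any $n$, every set of cables of nullity at most three is loose.
\end{lemma}

\begin{proof}
Suppose that $S$ is not loose and let $G$ be given by Lemma \ref{lem:stress}.
Call \emph{pieces} the connected components of the graph obtained from $G$ by deleting the cables.
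For a piece $K$ let $d(K)$ be the number of cables of $G$ with an endpoint in $K$.
Contracting the pieces we obtain a connected multigraph.
Each piece lies in a cluster, and the first Betti number does not decrease when we identify vertices or add edges.
Therefore
\begin{equation}\label{eq:euler}
\nu(S)\geq1+\frac12\sum_K\bigl(d(K)-2\bigr).
\end{equation}
Let $k(K)$ be the number of corners of $G$ in $K$.
We claim that $d(K)-2\geq\frac57k(K)$.

If $K$ is a single vertex, then $d(K)\geq2$ by eq.\ \eqref{eq:equilibrium} and $k(K)=0$ by Lemma \ref{lem:corners}.
Otherwise, let $v$ be a vertex of $\conv(K)$.
The right-hand side of eq.\ \eqref{eq:equilibrium} is non-zero, so there is a cable at $v$.
If there is only one, it lies between two struts, and the exterior angle of $\conv(K)$ at $v$ is less than $\pi/3$.

Let $p$ be the number of vertices of $\conv(K)$ with exactly one cable and $q$ be the number of the remaining ones.
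We have $d(K)\geq p+2q$ and $k(K)\leq p+q$.
The exterior angles of $\conv(K)$ are at most $\pi$ and add up to $2\pi$, so there are three cases:
\begin{itemize}
\item if $q\geq2$, then $d(K)-2\geq p+q$;
\item if $q=1$, then $p\geq4$ and $d(K)-2\geq p\geq\frac45(p+1)$;
\item if $q=0$, then $p\geq7$ and $d(K)-2\geq p-2\geq\frac57p$.
\end{itemize}
This proves the claim.
Since $G$ has at least seven corners, eq.\ \eqref{eq:euler} gives $\nu(S)\geq7/2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\CP_n\subset M_n$ be the space of planar branched polymers of $n\geq2$ equal discs.
\begin{enumerate}
\item For $n\leq7$ the inclusion $\CP_n\hookrightarrow M_n$ is a homotopy equivalence.
\item For $n\geq8$ we have $\dim H^*(\CP_n;\QQ)>\dim H^*(M_n;\QQ)=n!$.
\item For $n=8$ we have
\[
H^i(\CP_8)\simeq
\begin{cases}
H^i(M_8)\oplus\ZZ^{5760}&\text{if }i=5,6,\\
H^i(M_8)&\text{otherwise.}
\end{cases}
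\]
\item For all $n$ and $i\leq2$, the restriction $H^i(M_n)\to H^i(\CP_n)$ is an isomorphism.
\end{enumerate}
In particular, $H^*(\CP_n)$ is the Orlik-Solomon algebra of the braid arrangement if and only if $n\leq7$.
\end{theorem}

\begin{proof}
For $n\leq7$ there are no critical points, by Lemmas \ref{lem:stress} and \ref{lem:wheel}.
The first statement follows from Lemma \ref{lem:flow}.

Let $n\geq8$ and let $g$ be the cyclic permutation of the first $n-1$ labels.
It acts on $X$ and preserves $\rho$.
Translating $x_n$ to the origin, we see that the fixed points of $g$ in $X$ are the configurations $x_j=\zeta^j$, $1\leq j\leq n-1$, with $\zeta$ a primitive $(n-1)$-th root of unity.
At these points
\[
\rho=\frac{1}{2\sin(\pi/(n-1))}>1,
\]
so $g$ has no fixed points in $Y$.

The Lefschetz number of a semialgebraic homeomorphism of finite order of a compact semialgebraic set is the Euler characteristic of its fixed set, by the Hopf trace formula for an invariant triangulation.
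We apply this to $Y$ and to $\{\rho\leq c\}$ with $c$ large, whose inclusion in $X$ is a homotopy equivalence by \ref{S1}.
The Lefschetz number of $g$ is zero on $Y$ and positive on $X$.
Hence the equivariant map $H^*(X;\QQ)\to H^*(Y;\QQ)$ is not an isomorphism, and Corollary \ref{cor:injective} gives the second statement.

Let $n=8$.
Every critical point is a wheel by Lemmas \ref{lem:stress} and \ref{lem:wheel}, and every wheel is critical by Lemmas \ref{lem:local} and \ref{lem:sphere}.
A wheel in $X$ is determined by the label of the center and by the cyclic order of the other labels, so there are $8\cdot6!=5760$ of them, all on the same level of $\rho$.
By Lemma \ref{lem:global}\eqref{item:finite} and Lemma \ref{lem:sphere}, the cohomology of the pair $(X,Y)$ is $\ZZ^{5760}$ in degree $6$ and zero in the other degrees.
By Corollary \ref{cor:injective}, the long exact sequence of the pair reduces to
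\[
0\to H^5(X)\to H^5(Y)\to\ZZ^{5760}\to0
\]
and to isomorphisms $H^i(X)\simeq H^i(Y)$ for $i\neq5$.
The third statement follows from eq.\ \eqref{eq:product}.

Finally, by Lemma \ref{lem:nullity} we can apply Lemma \ref{lem:local} and Lemma \ref{lem:global}\eqref{item:vanish} with $k=4$.
We obtain $H^i(X,Y)=0$ for $i\leq3$, and the last statement follows again from eq.\ \eqref{eq:product}.
\end{proof}

\begin{remark}
The case $n=8$ shows that the last statement cannot be extended to degree five.
We do not know whether it holds in degrees three and four when $n\geq9$.
\end{remark}

\end{document}
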